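# A short trace proof of Scherich's discreteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scherich proved that a representation over $\mathbb Z[t,t^{-1}]$ which preserves a sesquilinear form, positive definite near $t=1$, has discrete image at infinitely many Salem numbers. We give a short proof that uses the norm of a single trace and an explicit family of quartic polynomials. The proof also gives explicit parameters, and a neighbourhood isolating the identity that depends only on the dimension.

## 1. Introduction

Write $R=\mathbb Z[t,t^{-1}]$, and let $\mathbb T\subset\mathbb C$ be the unit circle. A *Salem number* is a real algebraic integer $s>1$ of degree $d\ge4$ whose conjugates are $s$, $1/s$ and $d-2$ points of $\mathbb T$.

**Theorem A** (Scherich [4, Theorem 1.1]). *Let $\rho_t:G\to GL_m(R)$ be a representation of a group $G$. Suppose that there is a matrix $J_t$ such that*

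1. *$M(1/t)^{\mathsf T}J_t\,M(t)=J_t$ for every $M$ in the image of $\rho_t$;*
2. *$J_t=(J_{1/t})^{\mathsf T}$;*
3. *$J_t$ is positive definite for $t$ in a neighbourhood of $1$.*

*Then $\rho_s(G)$ is discrete in $GL_m(\mathbb R)$ for infinitely many Salem numbers $s$.*

As in [4], condition 3 is used on the unit circle, where it says that $J_z$ is a positive definite Hermitian matrix for all $z\in\mathbb T$ near $1$. Scherich also admits "trivial" Salem numbers of degree two. Excluding them, as we do, only strengthens the conclusion.

### Previous work

The only earlier proof that I know is Scherich's [4, §2]. It has two parts.

* A Galois argument shows that the conjugates of a Salem number in the upper half-plane are multiplicatively independent. Kronecker's density theorem then gives powers whose non-real conjugates all lie near $1$.
* For such a Salem number $s$, the unitary group of $J_s$ over the integers of $\mathbb Q(s)$ is discrete. Given a sequence tending to $I$, one bounds all its entries at the complex places by compactness, and at the second real place by conjugating with $J_s$. One then uses the finiteness of the set of algebraic integers of bounded degree with bounded conjugates.

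### What is new

We prove the following explicit and uniform version of Theorem A.

**Theorem B.** *Let $\rho_t:G\to GL_m(R)$ be a representation and let $\delta>0$. Assume:*

> (U) *For each $z\in\mathbb T$ with $|z-1|<\delta$, each matrix in $\rho_z(G)$ preserves some positive definite Hermitian form.*

*Let $n\ge\delta^{-2}$ be an integer, and let $s_n$ be the largest real root of*
$$P_n(t)=(t-1)^4-nt(t-1)^2-t^2 .$$
*Then $s_n$ is a Salem number greater than $n$, and $\rho_{s_n}(G)$ is discrete. In fact, every $A\ne I$ in $\rho_{s_n}(G)$ satisfies*
$$|m-\operatorname{tr}A|\cdot|m-\operatorname{tr}A^{-1}|\ \ge\ \frac1{4m^2}.$$

Theorem A follows at once. For $z\in\mathbb T$ we have $M(1/z)=\overline{M(z)}$, so conditions 1 and 3 give (U) for some $\delta$. Since $s_n>n$, Theorem B supplies infinitely many Salem numbers.

Both parts of the earlier proof become simpler.

* Multiplicative independence and Kronecker's theorem are replaced by the factorization of $P_n$ into two real quadratics. Even the existence of Salem numbers is proved rather than quoted.
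* The entrywise bounds and the finiteness theorem are replaced by the fact that one nonzero integer has absolute value at least $1$. The form is never evaluated at $s$, and its coefficients play no role.

The idea of using Salem numbers whose non-real conjugates lie in the arc of definiteness is Scherich's. Bounding a trace by taking its norm is a known device in systolic geometry. See Katz–Schaps–Vishne [3, §§2–3], who extend work of Buser–Sarnak [1], and Emery–Kim–Murillo [2, §5] for a higher-dimensional trace estimate. Constructing a Salem number $s$ from $s+1/s$ is classical; see [5]. The contribution here is the resulting proof of Theorem A, together with the explicit statement in Theorem B.

## 2. The proof

We use two elementary facts about a Salem number $s$ and a Laurent polynomial $f\in R$.

**(a)** If $f$ vanishes at one conjugate of $s$, it vanishes at all of them.

**(b)** The product of the values of $f$ at all the conjugates of $s$ is an integer.

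For $f\in\mathbb Z[t]$, (a) follows from divisibility by the minimal polynomial, and (b) from the theorem on symmetric polynomials. The general case follows on multiplying $f$ by a power of $t$, because the conjugates of $s$ have product $1$.

**Lemma 1.** *Let $s$ be a Salem number of degree $d$, and let $M\in GL_m(R)$. Suppose that $M(z)$ preserves a positive definite Hermitian form for each conjugate $z\in\mathbb T$ of $s$. If $A=M(s)\neq I$, then*
$$|m-\operatorname{tr}A|\cdot|m-\operatorname{tr}A^{-1}|\ \ge\ (2m)^{2-d}. \tag{$*$}$$

*Proof.* Put $f=m-\operatorname{tr}M\in R$. Let $z\in\mathbb T$ be any conjugate of $s$; there is one because $d\ge4$. By the spectral theorem, $M(z)$ is diagonalizable with eigenvalues $\lambda_1,\dots,\lambda_m\in\mathbb T$. By (a), applied to the entries of $M-I$, we have $M(z)\ne I$, so some $\lambda_i\ne1$. Thus $f(z)=\sum_i(1-\lambda_i)$ has positive real part, and
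$$0<|f(z)|\le 2m .$$
Moreover,
$$f(1/z)=\overline{f(z)}=\sum_i(1-\lambda_i^{-1})=m-\operatorname{tr}M(z)^{-1}.$$
The two outer expressions are values at $z$ of elements of $R$, so (a) gives $f(1/s)=m-\operatorname{tr}A^{-1}$.

By (a) and (b), the product of the values of $f$ at the $d$ conjugates of $s$ is a nonzero integer. Hence
$$1\ \le\ |f(s)|\,|f(1/s)|\,(2m)^{d-2},$$
which is $(*)$. ∎

**Lemma 2.** *For every integer $n\geq1$, the largest real root $s_n$ of $P_n$ is a Salem number of degree $4$, and $s_n>n$. Its conjugates $z\in\mathbb T$ satisfy $|z-1|^2<1/n$.*

*Proof.* Let $\varepsilon>0$ solve $\varepsilon^{-1}-\varepsilon=n$, so that $\varepsilon<1/n\le 1$. Then
$$P_n(t)=\bigl((t-1)^2-\varepsilon^{-1}t\bigr)\bigl((t-1)^2+\varepsilon t\bigr).$$
The roots of the first factor have product $1$ and sum $2+\varepsilon^{-1}>n+2$. They are therefore real numbers $s_n>n$ and $1/s_n$. The roots of the second factor have product $1$ and sum $2-\varepsilon\in(1,2)$. They are therefore non-real numbers $z,\bar z\in\mathbb T$, and $|z-1|^2=|\varepsilon z|=\varepsilon$.

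It remains to show that $P_n$ is irreducible. It has no rational root, since it is monic with constant term $1$ and none of its roots is $\pm1$. Its only factorization into monic real quadratics is the displayed one, since $z$ and $\bar z$ must stay together. That factorization is not over $\mathbb Z$, because $0<\varepsilon<1$. By Gauss's lemma, $P_n$ is irreducible over $\mathbb Q$. ∎

**Proof of Theorem B.** Let $n\ge\delta^{-2}$. By Lemma 2, $s_n>n$ is a quartic Salem number whose conjugates on $\mathbb T$ satisfy $|z-1|<\delta$. By (U) and Lemma 1, every $A\ne I$ in $\rho_{s_n}(G)$ satisfies $(*)$ with $d=4$. The left side of $(*)$ is continuous on $GL_m(\mathbb R)$ and vanishes at $I$. Hence $I$ is isolated in the group $\rho_{s_n}(G)$, which is therefore discrete. ∎

This completes the proof of Theorems A and B.

## 3. Complements

Scherich's proof gives somewhat more than Theorem A states. Sections 3.1–3.3 recover these by-products, and Section 3.4 gives an example. None of this is needed above.

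### 3.1. Powers of a given Salem number

*Assume* (U), *and let $s$ be any Salem number, of degree $d$. Then $\rho_{s^k}(G)$ is discrete for infinitely many $k\ge1$, with every element other than $I$ satisfying $(*)$.*

*Proof.* Let $z_1,\dots,z_{d-2}$ be the conjugates of $s$ on $\mathbb T$. The list $s^k,s^{-k},z_1^k,\dots,z_{d-2}^k$ consists of the conjugates of $s^k$, each repeated equally often. Since $s^k$ occurs only once, it is a Salem number of degree $d$.

Cover $\mathbb T^{d-2}$ by finitely many sets of diameter less than $\delta$ in the maximum norm. One of them contains $(z_1^j,\dots,z_{d-2}^j)$ for infinitely many exponents $j_0<j_1<\cdots$. For $k=j_r-j_0$ with $r\ge1$, we get $|z_i^k-1|<\delta$ for all $i$. Now apply Lemma 1 to $s^k$. ∎

### 3.2. The ambient unitary group

Let $s$ be a Salem number and $K=\mathbb Q(s)$, with ring of integers $\mathcal O_K$ and involution $\phi:s\mapsto1/s$. Let $J$ be a matrix over $K$ such that $\sigma(J)$ is positive definite Hermitian for every non-real embedding $\sigma$ of $K$. Scherich [4, Theorem 2.3] shows that the whole group
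$$\{A\in GL_m(\mathcal O_K):\ \phi(A)^{\mathsf T}JA=J\}$$
is discrete.

The proof of Lemma 1 gives this as well. Take $A\ne I$ in the group, and put $\alpha=m-\operatorname{tr}A\in\mathcal O_K$. For non-real $\sigma$ we have $\sigma\phi=\bar\sigma$, so $\sigma(A)\ne I$ preserves the Hermitian form $\sigma(J)$. As before,
$$0<|\sigma(\alpha)|\le2m,\qquad \sigma(\phi(\alpha))=\overline{\sigma(\alpha)}=\sigma(m-\operatorname{tr}A^{-1}).$$
Thus $\phi(\alpha)=m-\operatorname{tr}A^{-1}$, and $|N_{K/\mathbb Q}(\alpha)|\ge1$ gives $(*)$.

### 3.3. Degree two

The trivial Salem numbers are the $s>1$ with $s+1/s\in\mathbb Z$. Facts (a) and (b) hold for them too, and Scherich's argument reduces to a few lines. Suppose, as her argument does, that $J_s$ is defined and invertible. With $A=M(s)$, condition 1 gives
$$M(1/s)^{\mathsf T}=J_sA^{-1}J_s^{-1}.$$
If $A$ is close enough to $I$, every entry $e$ of $M-I$ therefore satisfies $|e(s)e(1/s)|<1$. By (b) and (a), $e(s)=0$. So $A=I$, and $\rho_s(G)$ is discrete.

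### 3.4. The Burau representation

Squier [6] showed that, in a suitable basis, the reduced Burau representation of the braid group $B_N$ at $t=e^{i\theta}$ preserves the following Hermitian matrix. It is tridiagonal of size $N-1$, with diagonal entries $2\cos(\theta/2)$ and adjacent entries $-1$.

The least eigenvalue of this matrix is $2\cos(\theta/2)-2\cos(\pi/N)$, which is positive for $|\theta|<2\pi/N$. So (U) holds with $\delta=2\sin(\pi/N)\ge4/N$. By Theorem B, *for every $N\ge2$ and every integer $n\ge N^2/16$, the reduced Burau representation of $B_N$ has discrete image at $t=s_n$.*
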